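\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Rg}{\mathfrak{R}}
\newcommand{\cv}{\mathfrak{c}}
\newcommand{\bR}{\overline{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[A short proof of exponential stability for a gas bubble]
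{A short proof of exponential stability for a spherically symmetric
gas bubble in a bounded incompressible liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao, Luo and Yang proved that the spherical equilibria of a uniform-pressure
model for a gas bubble in a bounded viscous liquid are nonlinearly and
exponentially stable under radial perturbations that preserve the gas mass and
the liquid volume. We give a short, self-contained proof, including global
existence. With the logarithm of the temperature as unknown, the problem becomes
a heat equation with zero boundary value coupled to a damped oscillator.
Integration by parts shows that one explicit quadratic form is a strict Lyapunov
functional, and one application of the implicit function theorem gives existence
and smoothing. No spectral analysis, center manifold or Schauder estimate is
used. The initial density only has to be close to equilibrium in $H^1$ as a
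function of the radius, and the second and third time derivatives of the bubble
radius are shown to decay exponentially as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a bubble of ideal gas of mass $M$ occupy a region
$\Omega_g(t)\subset\mathbb{R}^3$, surrounded by a shell $\Omega_l(t)$ of liquid
of volume $V$. The liquid has constant density $\rho_l$, viscosity $\mu_l$ and
temperature $T_c$, and its velocity and pressure satisfy
\begin{equation}\label{eq-liquid}
\rho_l(\partial_t+\vv_l\cdot\nabla)\vv_l-\mu_l\Delta\vv_l+\nabla p_l=0,
\qquad \operatorname{div}\vv_l=0\qquad\text{in }\Omega_l(t).
\end{equation}
The gas pressure $p=p(t)$ is taken to be uniform in space. The density $\rho$,
velocity $\vv_g$, temperature $T_g$ and specific entropy $s$ of the gas satisfy
\begin{equation}\label{eq-gas}
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho\vv_g)=0,\qquad
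\rho T_g(\partial_t+\vv_g\cdot\nabla)s=\kappa\Delta T_g,\\
p=\Rg\rho T_g,\qquad s=\cv\log(p/\rho^\gamma)\qquad\text{in }\Omega_g(t).
\end{gathered}
\end{equation}
Here $\kappa$ is the thermal conductivity, $\Rg$ the specific gas constant,
$\cv$ the specific heat, and $\gamma=1+\Rg/\cv$. Both boundary surfaces move with
the fluid, and $T_g=T_c$ on the inner one. The stress jumps are balanced by
surface tension, with coefficient $\sigma$ on the inner surface and $\bar\sigma$
on the outer one. All these constants are positive.

\subsection*{The spherically symmetric problem}

Suppose that the motion is radial and $\Omega_g(t)=B_{R(t)}$. Denote the outer
radius, the ratio of the two radii and the capillary pressure by
\[
\bR=\Big(R^3+\frac{3V}{4\pi}\Big)^{1/3},\qquad q=\frac{R}{\bR}\in(0,1),\qquad
P(R)=\frac{2\sigma}{R}+\frac{2\bar\sigma}{\bR}.
\]
The stability theorem of Hao, Luo and Yang is formulated for the following radial
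form of the model, which is system (2.1) of \cite{HLY}:
\begin{subequations}\label{eq-main}
\begin{align}
\partial_t\rho&=\frac{\kappa}{\gamma\cv}\Delta_r\log\rho
 +\frac{\dot p}{\gamma p}\Big(\frac{r\partial_r\rho}{3}+\rho\Big),
 \qquad r<R(t),\label{eq-main-a}\\
\dot R&=-\frac{\kappa}{\gamma\cv}\frac{\partial_r\rho(R,t)}{\rho(R,t)^2}
 -\frac{\dot p}{3\gamma p}R,\label{eq-main-b}\\
p&=\Rg T_c\,\rho(R,t),\label{eq-main-c}\\
p&=P(R)+4\mu_l(1-q^3)\frac{\dot R}{R}
 +\rho_l\Big[(1-q)R\ddot R+\Big(\frac32-2q+\frac{q^4}{2}\Big)\dot R^2\Big].
 \label{eq-main-d}
\end{align}
\end{subequations}
Here $\Delta_r=\partial_r^2+2r^{-1}\partial_r$, and the initial data are
$(\rho,R,\dot R)|_{t=0}=(\rho_0,R_0,\dot R_0)$.

By a \emph{solution} on $[0,T]$ we mean positive functions $R\in H^2(0,T)$,
$p\in H^1(0,T)$ and $\rho$ that satisfy \eqref{eq-main} almost everywhere, such
that $\log\rho(R(t)y,t)$ belongs to $L^2(0,T;H^2(0,1))\cap H^1(0,T;L^2(0,1))$ and
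has zero $y$-derivative at $y=0$. The H\"older solutions considered in \cite{HLY}
are solutions in this sense. Sobolev norms on $(0,1)$ are taken with respect to
$dy$, without a weight. H\"older norms on $B_1$ are those of the corresponding
radial function of three variables, as in \cite{HLY}.

\subsection*{Main results}

We first identify the equilibrium.

\begin{proposition}\label{p-equilibrium}
For all $M,V>0$, system \eqref{eq-main} has exactly one equilibrium
$(\rho_\dagger,R_\dagger)$ of mass $M$. Its density is constant, and
\begin{equation}\label{eq-equilibrium}
\tfrac{4\pi}{3}\rho_\dagger R_\dagger^3=M,\qquad
p_\dagger:=\Rg T_c\rho_\dagger=P(R_\dagger).
\end{equation}
\end{proposition}

\begin{theorem}\label{t-main}
Let $M,V>0$. There are constants $\eta_0,\varpi,C>0$ such that the following
holds for all initial data with $\int_{B_{R_0}}\rho_0\,dx=M$ and
\[
\eta:=\norm{\rho_0(R_0y)-\rho_\dagger}_{H^1_y(0,1)}+|R_0-R_\dagger|+|\dot R_0|
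\le\eta_0 .
\]
\begin{enumerate}[\rm(i)]
\item Problem \eqref{eq-main} has a unique global solution. It is classical for
$t>0$, and for all $t\ge0$,
\[
\norm{\rho(R(t)y,t)-\rho_\dagger}_{H^1_y(0,1)}+|R(t)-R_\dagger|+|\dot R(t)|
\le C\eta e^{-\varpi t}.
\]
\item For all $\alpha\in(0,1/2)$ and $t\ge1$,
\begin{align*}
&\norm{\rho(R(t)y,t)-\rho_\dagger}_{C^{2+2\alpha}_y(B_1)}+|R(t)-R_\dagger|\\
&\qquad+|\dot R(t)|+|\ddot R(t)|+|\dddot R(t)|\le C\eta e^{-\varpi t}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
The $C^{2+2\alpha}(B_1)$ norm controls the $H^1(0,1)$ norm, so
Theorem~\ref{t-main} contains both parts of the main theorem of \cite{HLY}
(Theorem 1.4 there). That theorem assumes smallness in $C^{2+2\alpha}(B_1)$ and
states the convergence of $\ddot R$ and $\dddot R$ without a rate. We impose no
compatibility condition on the data, which is why (ii) is stated away from $t=0$.
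\end{remark}

\begin{remark}
The other unknowns of \eqref{eq-liquid}--\eqref{eq-gas} are explicit in terms of
$\rho$ and $R$. The temperature and entropy are given by \eqref{eq-gas}, and the
radial velocities and the liquid pressure by
\begin{gather*}
v_l=\frac{R^2\dot R}{r^2},\qquad
v_g=\frac{\kappa}{\gamma\cv}\partial_r\frac1\rho-\frac{r\dot p}{3\gamma p},\\
p_l=p-\frac{2\sigma+4\mu_l\dot R}{R}
+\rho_l\Big[\frac{\dot R^2}{2}\Big(1-\frac{R^4}{r^4}\Big)
-\Big(1-\frac Rr\Big)(2\dot R^2+R\ddot R)\Big].
\end{gather*}
By (ii) and \eqref{eq-main-b}, they all converge uniformly and exponentially to
their equilibrium values. Hence the equilibrium of
\eqref{eq-liquid}--\eqref{eq-gas} is exponentially stable under these radial
perturbations.
\end{remark}

\subsection*{Background and history}

The uniform-pressure model is due to Prosperetti \cite{P}, who treated an
unbounded liquid. In that geometry, and without viscous stress at the interface,
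Biro and Vel\'azquez \cite{BV} proved well-posedness in H\"older spaces and
derived Lyapunov stability from the energy dissipation law. Lai and Weinstein
\cite{LW1} allowed viscosity and proved exponential stability in two stages. The
energy law gives convergence without a rate. The rate then comes from a spectral
analysis and a center manifold theory for equations whose nonlinearity contains
the time derivative.

Hao, Luo and Yang \cite{HLY} carried this program over to a bounded liquid. They
adapt the global theory of \cite{BV}, prove coercivity of the nonlinear energy,
and rewrite the problem as a dynamical system in $\ell^2$. They then locate the
zeros of a meromorphic function, apply the Gearhart--Pr\"uss theorem and the
center manifold theory of \cite{LW1}, and return to H\"older norms.

The work closest to ours in method is a second paper of Lai and Weinstein
\cite{LW2}, again for an unbounded liquid. There the kinematic condition is
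replaced by conservation of mass, which removes the zero eigenvalue. As in
\cite{LW1}, the boundary value of the density is subtracted to obtain a Dirichlet
problem. We borrow both ideas. That paper also proves a dissipation law for the
linearized energy, but extracts no rate from it. Exponential decay is obtained
there by the Laplace transform, and is transferred to a periodically forced
nonlinear problem by Duhamel's formula and a priori H\"older estimates.

\subsection*{Novelties and structure of the paper}

The proof is short for three reasons.
\begin{enumerate}[(i)]
\item In terms of $u=\log(T_c/T_g)$, the pressure and its time derivative can be
eliminated exactly from the nonlinear problem. What remains is an equation
$\dot z=\cA(z)z$ with homogeneous boundary conditions.
\item Two small additions turn the linearized energy into a strict Lyapunov
functional for this equation. One is the usual cross term for damped oscillations
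(see, e.g., \cite{HZ}). The other is $\int_0^1u_y^2\,dy$, without the weight
$y^2$. Unlike the norm of $H^1(B_1)$, it controls $\sup|u|$. In its time
derivative, both the singular part of the Laplacian and the nonlocal term have
the good sign.
\item The same inequality makes the linearized problem invertible. The implicit
function theorem then gives global existence and, by the time-scaling trick of
Angenent \cite{A}, smoothing. (See \cite{BCF} for a similar route to
well-posedness in another problem.) The H\"older estimate reduces to integrating
an ordinary differential equation.
\end{enumerate}

No result on bubble dynamics is quoted in the proof. Besides the implicit
function theorem, we use Hardy's inequality, the chain rule in a Gelfand triple
and the method of continuity, each stated where it is needed. We do not try to
optimize $\varpi$, and we do not revisit the other results of \cite{HLY} on
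energy minimizers and spectral bounds. The assumption $\mu_l>0$ of \cite{HLY} is
used in our argument.

Section~\ref{s-reduction} finds the equilibrium and changes variables.
Section~\ref{s-energy} constructs the Lyapunov functional, and
Section~\ref{s-proof} proves Theorem~\ref{t-main}. The linearized problem is
solved in Appendix~\ref{s-linear}. Constants depend only on $M$, $V$ and the
physical parameters unless stated otherwise.

\section{Spherically symmetric solutions and equilibria}\label{s-reduction}

\begin{proof}[Proof of Proposition \ref{p-equilibrium}]
At an equilibrium, $\log\rho$ is radial, harmonic and regular at the origin,
hence constant. So \eqref{eq-main} and the mass constraint reduce to
\eqref{eq-equilibrium}, that is, to $R_\dagger^3P(R_\dagger)=3\Rg T_cM/(4\pi)$.
Since $q$ increases with $R$, so does $RP(R)=2\sigma+2\bar\sigma q$. Therefore
$R^3P(R)$ increases strictly from $0$ to $\infty$, and there is exactly one root.
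\end{proof}

The inequality $(RP)'\ge0$ also shows that the first of the following constants
is at least $2$. The others are clearly positive:
\begin{gather*}
\lambda=3+\frac{R_\dagger P'(R_\dagger)}{p_\dagger},\qquad
m=\frac{\rho_lR_\dagger^2(1-q_\dagger)}{p_\dagger},\qquad
\nu=\frac{4\mu_l(1-q_\dagger^3)}{p_\dagger},\\
\chi=\frac{\kappa}{\gamma\cv\rho_\dagger R_\dagger^2},\qquad
\beta=1-\frac1\gamma<1 .
\end{gather*}

We now take as unknown $z=(u,\xi,w)$, where
\begin{equation}\label{eq-variables}
u(y,t)=\log\frac{\rho(R(t)y,t)}{\rho(R(t),t)}\quad(0\le y\le1),\qquad
\xi=\log\frac{R}{R_\dagger},\qquad w=\frac{\dot R}{R}.
\end{equation}
Write $\Delta=\partial_y^2+2y^{-1}\partial_y$, and let
$\av{f}=3\int_0^1fy^2\,dy$ be the average over $B_1$. We work in the spaces
\begin{gather*}
X_0=L^2(0,1)\times\mathbb{R}^2,\qquad
X_1=\{u\in H^1(0,1):u(1)=0\}\times\mathbb{R}^2,\\
X_2=\{u\in H^2(0,1):u_y(0)=u(1)=0\}\times\mathbb{R}^2,
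\end{gather*}
with norms $\norm{z}_j^2=\int_0^1|\partial_y^ju|^2\,dy+\xi^2+w^2$, and we set
\[
\EE_T=L^2(0,T;X_2)\cap H^1(0,T;X_0),\qquad 0<T\le\infty .
\]
The boundary conditions and Hardy's inequality, which states that
$\norm{h/y}_{L^2}\le2\norm{h_y}_{L^2}$ for $h\in H^1(0,1)$ with $h(0)=0$, give
\begin{equation}\label{eq-hardy}
\sup|u|\le\norm{z}_1,\qquad \sup|u_y|\le\norm{z}_2,\qquad
\norm{\Delta u}_{L^2(0,1)}\le5\norm{z}_2 .
\end{equation}
The spaces $X_2\subset X_1\subset X_0$ form a Gelfand triple, in which the
pairing of $X_0$ with $X_2$ is obtained by writing
$\int_0^1u_y\hat u_y\,dy=-\int_0^1u\hat u_{yy}\,dy$. By the standard chain rule
\cite[Ch.~III, Lemma 1.2]{T}, $\EE_T$ embeds into the space of bounded continuous
$X_1$-valued functions, and for $z\in\EE_T$,
\begin{equation}\label{eq-chain}
\frac{d}{dt}\int_0^1u_y^2\,dy=-2\int_0^1u_tu_{yy}\,dy .
\end{equation}

\begin{proposition}\label{p-reduction}
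For data of mass $M$, the solutions of \eqref{eq-main} on $[0,T]$ correspond
under \eqref{eq-variables} to the solutions $z\in\EE_T$ of
\begin{subequations}\label{eq-reduced}
\begin{align}
u_t&=D\big(e^{-u}\Delta u-g\,yu_y\big)+3(\gamma-1)(Dg+w),\label{eq-reduced-u}\\
\dot\xi&=w,\qquad \dot w=G(z),\label{eq-reduced-w}
\end{align}
\end{subequations}
where $g=u_y(1,t)$, $D=\chi e^\xi\av{e^u}$ and, with $R=R_\dagger e^\xi$,
\[
G(z)=\frac{p_\dagger e^{-3\xi}\av{e^u}^{-1}-P(R)-4\mu_l(1-q^3)w}
{\rho_lR^2(1-q)}-\frac{5-6q+q^4}{2(1-q)}\,w^2 .
\]
The pressure and the density are recovered from
\begin{equation}\label{eq-recover}
p=\frac{p_\dagger e^{-3\xi}}{\av{e^u}},\qquad
\rho(Ry,t)=\frac{\rho_\dagger e^{u-3\xi}}{\av{e^u}} .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq-main-c}, $\rho(Ry,t)=pe^u/(\Rg T_c)$. For the moment, let
$D=\kappa\Rg T_c/(\gamma\cv pR^2)$. Equations \eqref{eq-main-a} and
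\eqref{eq-main-b} become
\begin{align}
u_t&=De^{-u}\Delta u+\Big(w+\frac{\dot p}{3\gamma p}\Big)yu_y
 -(\gamma-1)\frac{\dot p}{\gamma p},\label{eq-A}\\
\dot p/p&=-3\gamma(Dg+w).\label{eq-B}
\end{align}
Given \eqref{eq-B}, equation \eqref{eq-A} is the same as \eqref{eq-reduced-u}.
Multiply \eqref{eq-reduced-u} by $e^u$ and average, using $\av{\Delta u}=3g$ and
$\av{y(e^u)_y}=3-3\av{e^u}$. This gives
\[
\frac{d}{dt}\log\big(R^3\av{e^u}\big)=3\gamma(Dg+w).
\]
So, given \eqref{eq-reduced-u}, equation \eqref{eq-B} says exactly that the mass
$4\pi pR^3\av{e^u}/(3\Rg T_c)$ is constant. The mass equals $M$ if and only if
\eqref{eq-recover} holds, and then $D=\chi e^\xi\av{e^u}$. Thus
\eqref{eq-main-a}--\eqref{eq-main-c} with mass $M$ are equivalent to
\eqref{eq-reduced-u} and \eqref{eq-recover}. Finally, $\dot R=Rw$ and
$\ddot R=R(\dot w+w^2)$ turn \eqref{eq-main-d} into $\dot w=G(z)$.
\end{proof}

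Since $G(0)=0$, system \eqref{eq-reduced} has the form
\begin{equation}\label{eq-abstract}
\dot z=\cA(z)z,\qquad z(0)=z_0,
\end{equation}
where, for $z\in X_1$ and $\hat z=(\hat u,\hat\xi,\hat w)\in X_2$,
\[
\cA(z)\hat z=\begin{pmatrix}
D\big(e^{-u}\Delta\hat u-\hat u_y(1)\,yu_y\big)
 +3(\gamma-1)\big(D\hat u_y(1)+\hat w\big)\\[2pt]
\hat w\\[2pt]
\int_0^1G'(\theta z)\hat z\,d\theta
\end{pmatrix}.
\]
The maps $z\mapsto e^{\pm u}\in C[0,1]$, $D$ and $G$ are smooth on $X_1$, and
$z\mapsto yu_y\in L^2(0,1)$ is bounded and linear on $X_1$. By \eqref{eq-hardy},
$\cA$ is therefore a $C^\infty$ map from $X_1$ to the bounded operators
$X_2\to X_0$, and each of its derivatives is bounded on bounded sets. The
linearization $\cL=\cA(0)$ is
\begin{equation}\label{eq-L}
\cL z=\Big(f,\ w,\ -\frac{\lambda\xi+\nu w+\av{u}}{m}\Big),\qquad
f=\chi\Delta u+3(\gamma-1)(\chi g+w).
\end{equation}

\section{Energy dissipation and a strict Lyapunov functional}\label{s-energy}

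For $\varepsilon>0$, define the symmetric bilinear forms
\begin{align*}
\cE(z,\hat z)&=\frac{1}{3\beta}\big(\av{u\hat u}-\beta\av{u}\av{\hat u}\big)
 +\lambda\xi\hat\xi+mw\hat w,\\
\cB(z,\hat z)&=\cE(z,\hat z)+\varepsilon m(\xi\hat w+w\hat\xi)
 +\varepsilon\int_0^1u_y\hat u_y\,dy .
\end{align*}
The form $\cE$ is a multiple of the second variation of the physical energy of
\cite{BV,HLY}, although we shall not need this fact. When $z\in X_0$ and
$\hat z\in X_2$, we read the last integral as $-\int_0^1u\hat u_{yy}\,dy$. Then,
by \eqref{eq-chain},
\begin{equation}\label{eq-B-basic}
|\cB(z,\hat z)|\le C\norm{z}_0\norm{\hat z}_2,\qquad\text{and}\qquad
\frac{d}{dt}\cB(z,z)=2\cB(\dot z,z)\quad\text{for }z\in\EE_T .
\end{equation}

\subsection{Dissipation for the linearized problem}

The following inequality is the core of the proof.

\begin{proposition}\label{p-coercive}
If $\varepsilon$ is small enough, then $\cB(z,z)$ is equivalent to $\norm{z}_1^2$
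on $X_1$, and there is $c>0$ such that
\begin{equation}\label{eq-coercive}
\cB(\cL z,z)\le-2c\norm{z}_2^2\qquad\text{for all }z\in X_2 .
\end{equation}
\end{proposition}

\begin{proof}
The equivalence holds when $\varepsilon^2m<\lambda$, because
$\beta\av{u}^2\le\av{u^2}\le\norm{z}_1^2$. We now compute the three parts of
$\cB(\cL z,z)$, with constants $C$ independent of $\varepsilon$.

\emph{The energy.} Since $\av{\Delta u}=3g$, the function $f$ in \eqref{eq-L}
satisfies $\av{f}=3\gamma\chi g+3(\gamma-1)w$. Hence
$f-\beta\av{f}=\chi\Delta u+3\beta w$. As $u(1)=0$, we obtain
\begin{equation}\label{eq-one}
\cE(\cL z,z)=\frac{\chi}{3\beta}\av{u\Delta u}+w\av{u}+\lambda w\xi
-\big(\lambda\xi+\nu w+\av{u}\big)w
=-\frac{\chi}{3\beta}\av{u_y^2}-\nu w^2 .
\end{equation}

\emph{The cross term.} Since $\av{u}=-\frac13\av{yu_y}$, we have
$\av{u}^2\le\av{u_y^2}$. So this term contributes $\varepsilon$ times
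\begin{equation}\label{eq-two}
mw^2-\big(\lambda\xi+\nu w+\av{u}\big)\xi
\le-\frac\lambda2\xi^2+C\big(w^2+\av{u_y^2}\big).
\end{equation}

\emph{The gradient term.} Since $u_y(0)=0$, we have $\int_0^1u_{yy}\,dy=g$.
Moreover $u_y(y)^2/y\le\int_0^yu_{yy}^2\to0$ as $y\to0$, so
\[
2\int_0^1\frac{u_yu_{yy}}{y}\,dy=g^2+\int_0^1\frac{u_y^2}{y^2}\,dy\ge0 .
\]
So this term contributes $\varepsilon$ times
\begin{equation}\label{eq-three}
-\int_0^1fu_{yy}\,dy\le-\chi\int_0^1u_{yy}^2\,dy-3(\gamma-1)(\chi g^2+wg)
\le-\chi\int_0^1u_{yy}^2\,dy+Cw^2 .
\end{equation}

For small $\varepsilon$, half of the dissipation \eqref{eq-one} absorbs
$\varepsilon$ times the positive terms in \eqref{eq-two} and \eqref{eq-three}.
This leaves
\[
\cB(\cL z,z)\le-\varepsilon\chi\int_0^1u_{yy}^2\,dy
-\frac{\varepsilon\lambda}{2}\xi^2-\frac\nu2w^2 .\qedhere
\]
\end{proof}

From now on, $\varepsilon$ is fixed.

\subsection{Decay and uniqueness for the nonlinear problem}

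By \eqref{eq-B-basic}, \eqref{eq-coercive} and the continuity of $\cA$, there is
$\delta_0>0$ such that
\begin{equation}\label{eq-coercive-nl}
\cB(\cA(z)\hat z,\hat z)\le-c\norm{\hat z}_2^2
\qquad\text{whenever }\norm{z}_1\le\delta_0,\ \hat z\in X_2 .
\end{equation}

\begin{proposition}\label{p-decay}
There are $\delta_1,\varpi,C_0>0$ such that, for $\norm{z_0}_1\le\delta_1$ and
any $T>0$, problem \eqref{eq-abstract} has at most one solution in $\EE_T$, and
this solution satisfies
\begin{equation}\label{eq-decay}
\norm{z(t)}_1\le C_0e^{-\varpi t}\norm{z_0}_1 .
\end{equation}
\end{proposition}

\begin{proof}
As long as $\norm{z}_1\le\delta_0$, \eqref{eq-B-basic} and
\eqref{eq-coercive-nl} give
\[
\frac{d}{dt}\cB(z,z)\le-2c\norm{z}_2^2\le-2\varpi\,\cB(z,z)
\]
for some $\varpi>0$. This implies \eqref{eq-decay} with some $C_0\ge1$. Take
$\delta_1=\delta_0/(2C_0)$. Then, by continuity, $\norm{z}_1$ never reaches
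$\delta_0$.

If $\tilde z$ is a second solution, then $d=z-\tilde z$ satisfies $d(0)=0$ and
$\dot d=\cA(z)d+(\cA(z)-\cA(\tilde z))\tilde z$. Therefore
\[
\frac{d}{dt}\cB(d,d)\le-2c\norm{d}_2^2+C\norm{d}_1\norm{\tilde z}_2\norm{d}_2
\le C\norm{\tilde z}_2^2\,\cB(d,d).
\]
Since $\norm{\tilde z}_2^2$ is integrable in time, Gronwall's inequality gives
$d=0$.
\end{proof}

\section{Nonlinear and exponential asymptotic stability}\label{s-proof}

We now prove Theorem~\ref{t-main}. For small $\eta_0$, the datum $z_0$ given by
\eqref{eq-variables} belongs to $X_1$, and $\norm{z_0}_1\le C\eta$. By
Proposition~\ref{p-reduction}, it suffices to study \eqref{eq-abstract}.

\medskip
\noindent\textbf{Step 1: Global existence.}
We insert a parameter $\tau$ in the equation and define
\begin{gather*}
\Phi:\EE_\infty\times\mathbb{R}\times X_1\to L^2(0,\infty;X_0)\times X_1,\\
\Phi(z,\tau,z_0)=\big(\dot z-\tau\cA(z)z,\ z(0)-z_0\big).
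\end{gather*}
This map is $C^\infty$. Indeed, $\EE_\infty$ embeds into $C_b([0,\infty);X_1)$.
By Taylor's formula, composition with $\cA$ is smooth from that space to the
bounded continuous operator-valued functions. The result is then applied to
$z\in L^2(0,\infty;X_2)$, which is a bounded bilinear operation.

We have $\Phi(0,1,0)=0$, and the derivative of $\Phi$ in $z$ at this point is
$z\mapsto(\dot z-\cL z,z(0))$. This is an isomorphism by Lemma~\ref{l-linear}.
The implicit function theorem gives $\delta\in(0,\min\{1,\delta_1\})$ and a
$C^\infty$ map $S$ with values in $\EE_\infty$ such that
\[
\Phi(S(\tau,z_0),\tau,z_0)=0\qquad\text{for }|\tau-1|<\delta,\
\norm{z_0}_1<\delta .
\]
Thus $z=S(1,z_0)$ is a global solution of \eqref{eq-abstract}. By
Proposition~\ref{p-decay}, it is unique and satisfies \eqref{eq-decay}. In view
of \eqref{eq-recover}, this gives the estimate in (i).

\medskip
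\noindent\textbf{Step 2: Decay of time derivatives.}
The function $t\mapsto S(\tau,z_0)(t/\tau)$ also solves \eqref{eq-abstract}. By
uniqueness, $S(\tau,z_0)(t)=z(\tau t)$. Hence, for each fixed $T>0$,
\[
\int_0^{\tau T}z(t)\,dt=\tau\int_0^TS(\tau,z_0)(t)\,dt .
\]
Integration over $(0,T)$ is a bounded linear map $\EE_\infty\to X_2$, so the
right side is a $C^\infty$ function of $(\tau,z_0)$ with values in $X_2$.
Differentiating in $\tau$, we see that $(\tau,z_0)\mapsto z(\tau T)$ is also
$C^\infty$ with values in $X_2$. In particular,
$z\in C^\infty((0,\infty);X_2)$.

Take $T=1$. The maps $z_0\mapsto\partial_t^kz(1)\in X_2$ are smooth and vanish at
$z_0=0$. So there is $\delta_2\in(0,\delta)$ such that
\[
\norm{z(1)}_2+\norm{\dot z(1)}_2+\norm{\ddot z(1)}_2\le C\norm{z_0}_1
\qquad\text{for }\norm{z_0}_1\le\delta_2 .
\]
Choose $\eta_0$ so small that $C_0\norm{z_0}_1\le\delta_2$. By \eqref{eq-decay}
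and uniqueness, we may apply this bound to the solution $z(t-1+\cdot)$, whose
datum is $z(t-1)$. We obtain
\begin{equation}\label{eq-time}
\norm{z(t)}_2+\norm{\dot z(t)}_2+\norm{\ddot z(t)}_2
\le C\norm{z(t-1)}_1\le C\eta e^{-\varpi t},\qquad t\ge1 .
\end{equation}
Since $R=R_\dagger e^\xi$, $\dot R=Rw$, $\ddot R=R(\dot w+w^2)$ and
$\dddot R=R(\ddot w+3w\dot w+w^3)$, this proves the bounds for the radius in
(ii).

\medskip
\noindent\textbf{Step 3: Decay in the H\"older norm.}
Fix $t\ge1$ and put $N=\norm{z(t)}_2+\norm{\dot z(t)}_2$. By \eqref{eq-hardy},
$u$ and $u_t$ are bounded by $CN$ in $C^1[0,1]$. Solving \eqref{eq-reduced-u} for
the Laplacian gives
\begin{equation}\label{eq-h}
\Delta u=h,\qquad h:=e^u\big[D^{-1}u_t+g\,yu_y-3(\gamma-1)(g+D^{-1}w)\big].
\end{equation}
As $N$ is bounded, $\norm{h}_{C[0,1]}\le CN$. The identity $(yu_y)_y=yh-u_y$ then
bounds $yu_y$ by $CN$ in $C^1[0,1]$. Returning to \eqref{eq-h}, we get
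$\norm{h}_{C^1[0,1]}\le CN$.

Integrating $(y^2u_y)_y=y^2h$ gives $u_y=ya(y)$, where
$a(y)=\int_0^1\theta^2h(\theta y)\,d\theta$. Regard $u$ as a function of
$\yy\in\overline{B_1}$, with $y=|\yy|$. Then
\[
\nabla u=a\,\yy,\qquad
\nabla^2u=a\,\mathbf{I}+(h-3a)\,\frac{\yy\otimes\yy}{y^2}.
\]
Both $a$ and $h-3a$ are bounded by $CN$ in $C^1[0,1]$, and $h-3a$ vanishes at
$y=0$. Hence $\nabla^2u$ is Lipschitz on $\overline{B_1}$, and
\[
\norm{u(t)}_{C^{2,1}(\overline{B_1})}\le C\norm{h}_{C^1[0,1]}\le CN
\le C\eta e^{-\varpi t}.
\]
The space $C^{2,1}(\overline{B_1})$ is a Banach algebra and embeds into
$C^{2+2\alpha}(B_1)$, uniformly in $\alpha\in(0,1/2)$. So \eqref{eq-recover}
gives the bound for the density in (ii).

The same formulas hold for every $t>0$. Since $z\in C^\infty((0,\infty);X_2)$,
they show that $h$ depends smoothly on $t>0$, first in $C[0,1]$ and then in
$C^1[0,1]$. Hence $u$ depends smoothly on $t>0$ in $C^{2,1}(\overline{B_1})$, and
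the solution is classical for $t>0$. This proves Theorem~\ref{t-main}.\qed

\appendix

\section{Well-posedness of the linearized problem}\label{s-linear}

We use the method of continuity \cite[Theorem 5.2]{GT}. It states that if
$L_0,L_1$ are bounded operators between Banach spaces, and
$L_\theta=(1-\theta)L_0+\theta L_1$ satisfies $\norm{z}\le C\norm{L_\theta z}$
uniformly in $\theta\in[0,1]$, then $L_1$ is onto if and only if $L_0$ is onto.

\begin{lemma}\label{l-linear}
The map $z\mapsto(\dot z-\cL z,z(0))$ is an isomorphism from $\EE_\infty$ onto
$L^2(0,\infty;X_0)\times X_1$.
\end{lemma}

\begin{proof}
Let $\cL_0z=(u_{yy},0,0)-Kz$ with $K>0$. For $z\in X_2$,
\[
\cB(\cL_0z,z)\le-\varepsilon\norm{u_{yy}}_{L^2}^2
+C\norm{u_{yy}}_{L^2}\norm{z}_1-K\cB(z,z).
\]
For large $K$, the right side is at most $-\frac\varepsilon2\norm{z}_2^2$. Fix
such a $K$. By \eqref{eq-coercive}, the operators
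$\cL_\theta=(1-\theta)\cL_0+\theta\cL$ satisfy
$\cB(\cL_\theta z,z)\le-c_1\norm{z}_2^2$, with $c_1>0$ independent of
$\theta\in[0,1]$.

Set $L_\theta z=(\dot z-\cL_\theta z,z(0))$. If $z\in\EE_\infty$ and
$L_\theta z=(F,z_0)$, then \eqref{eq-B-basic} and Young's inequality give
\[
\frac{d}{dt}\cB(z,z)+c_1\norm{z}_2^2\le C\norm{F}_0^2 .
\]
Integrating in time, and using the equation to bound $\dot z$, we obtain
\begin{equation}\label{eq-apriori}
\norm{z}_{\EE_\infty}\le C\big(\norm{F}_{L^2(0,\infty;X_0)}+\norm{z_0}_1\big)
\end{equation}
uniformly in $\theta$.

It remains to show that $L_0$ is onto. Expand $u$ in the functions
$\cos((j-\frac12)\pi y)$, $j\ge1$. They satisfy the boundary conditions of $X_2$
and form an orthogonal basis for the first factors of both $X_0$ and $X_1$. The
equation $\dot z-\cL_0z=F$ splits into scalar equations $\dot b+kb=\phi$ with
$k\ge K$, whose solutions lie in $H^1(0,\infty)$ when $\phi\in L^2(0,\infty)$. So
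the range of $L_0$ contains all data with finitely many modes, and these are
dense. The range is closed by \eqref{eq-apriori}, so $L_0$ is onto. Hence $L_1$
is onto, and by \eqref{eq-apriori} it is an isomorphism.
\end{proof}

\end{document}
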